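\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\el}[1]{\mathbf{#1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigged configuration bijection in type $G_2^{(1)}$]
{A Short Proof of the Rigged Configuration Bijection for the Adjoint Crystal of Type $G_2^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary construction of a bijection from rigged configurations to highest weight paths in $(B^{2,1})^{\otimes L}$ of type $G_2^{(1)}$ which sends charge to energy. Each step lowers $L$ by one and then repairs the negative coriggings with a single box-removal rule.
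\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rigged configurations label solutions of the Bethe equations. Kerov, Kirillov and Reshetikhin \cite{KKR86} matched them with tableaux by a box-removing algorithm. In the language of crystals, their map is a bijection onto the highest weight paths in a tensor product of Kirillov--Reshetikhin (KR) crystals, and it turns charge into energy. Such a bijection proves the $X=M$ identity of \cite{HKO99}, and one is now known in every nonexceptional affine type \cite{OSS03,OSS18}. Scrimshaw \cite{Scr20} reached type $G_2^{(1)}$ through virtual crystals and asked for an explicit form of the basic step.

Hiroshima \cite{Hir21} gave an explicit step for the adjoint crystal $B^{2,1}$. It consists of ten marking rules, six exceptional rules and seven rules for adjusting riggings, and its properties are examined letter by letter. We replace these rules by one. Lowering $L$ by one makes some coriggings negative. We then repeatedly remove a box from a shortest string of least corigging, alternating between the two partitions. At most five rounds are needed, and the numbers of boxes removed in them spell the letter of $B^{2,1}$. The proof uses only concavity of the vacancy numbers and inequalities between consecutive rounds.

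Theorem~\ref{th:main} has the statement of \cite[Theorem 3.1]{Hir21}, with the same sets, statistics and recursion, for all $\lambda$ and $L$. The basic step is defined by our rule in place of Hiroshima's list. The two give the same paths in Examples 4.1, 4.2 and 4.4--4.12 of \cite{Hir21}. We expect that they always agree, but we neither prove nor use this.

Several ideas come from earlier work. The box-removal rule is Schilling's crystal operator \cite{Sch06} with riggings and coriggings exchanged. Salisbury and Scrimshaw \cite{SS18} made this exchange to describe the $*$-crystal on $B(\infty)$, and suggested that it might lead to a more direct description of the bijection. Lemma~\ref{lem:step} adapts basic facts from these two papers. We prove it here, and we do not use their theorems identifying the crystals. The reduction in Lemma~\ref{lem:red} is that of \cite[Lemma 5.1]{OSS03}, also used in \cite{Hir21}. Formula \eqref{eq:eps} is modeled on the polyhedral realization \cite{NZ97}, and Lemma~\ref{lem:H} on the description of energy by directions of Lakshmibai--Seshadri paths \cite{LNSSS}.

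Section~\ref{sec:crystal} describes the crystal and its energy. Section~\ref{sec:rc} recalls rigged configurations and states the theorem. Section~\ref{sec:alg} gives the algorithm and its inverse, and Section~\ref{sec:proof} contains the proof.

\section{The Algebra $G_2^{(1)}$ and Its Adjoint Crystal}\label{sec:crystal}

\subsection{The algebra}
The classical Dynkin nodes are $1$ and $2$, with $\alpha_1$ short. In terms of the classical fundamental weights, $\alpha_1=2\bar\Lambda_1-\bar\Lambda_2$ and $\alpha_2=-3\bar\Lambda_1+2\bar\Lambda_2$. For a weight $\lambda$ write $\lambda_a=\langle\alpha_a^\vee,\lambda\rangle$. We put $\gamma_1=1$ and $\gamma_2=3$, and let $\chi$ be $1$ on true statements and $0$ on false ones.

\subsection{The crystal}
The KR crystal $B=B^{2,1}$ is $B_0\sqcup\{\emptyset\}$ with $B_0=\{\el1,\dots,\el{14}\}$ \cite{BFKL06}. In the labeling of \cite{Hir21} its arrows are
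\begin{align*}
f_1:&\quad \el2\to\el3\to\el4\to\el6,\quad \el5\to\el7\to\el9,\quad \el{10}\to\el{11}\to\el{12}\to\el{13},\\
f_2:&\quad \el1\to\el2,\quad \el4\to\el5,\quad \el6\to\el8\to\el{10},\quad \el9\to\el{11},\quad \el{13}\to\el{14},\\
f_0:&\quad \el{10}\to\el2,\quad \el{11}\to\el3,\quad \el{12}\to\el4,\quad \el{13}\to\el6,\quad \el{14}\to\emptyset\to\el1.
\end{align*}
On $b\otimes b'$, the operator $f_a$ acts on $b$ if $\eps_a(b)\ge\varphi_a(b')$, and $e_a$ acts on $b$ if $\eps_a(b)>\varphi_a(b')$. Otherwise they act on $b'$. Let $\mathcal P(\lambda,L)$ be the set of elements of $B^{\otimes L}$ of weight $\lambda$ that are killed by $e_1$ and $e_2$. With $\mu=\lambda-\wt(b)$ we have
\begin{equation}\label{eq:path}
b\otimes P\in\mathcal P(\lambda,L)\iff P\in\mathcal P(\mu,L-1)\text{ and }\eps_a(b)\le\mu_a\text{ for }a=1,2.
\end{equation}

The local energy $H:B\otimes B\to\mathbb Z$ is constant along $1$- and $2$-arrows. Under $e_0$ it drops by one if $e_0$ acts on the left factor, and rises by one otherwise. We normalize $H(\el1\otimes\el1)=0$. The \emph{energy} is
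\[
D(b_1\otimes\dots\otimes b_L)=\sum_{j=1}^L jH(b_j\otimes b_{j+1}),\qquad b_{L+1}=\el1.
\]
The values of $H$ are known \cite{BFKL06} (see \cite{Han26} for higher levels). For $b\in B_0$,
\begin{equation}\label{eq:Hempty}
H(\emptyset\otimes b)=H(b\otimes\emptyset)=-1,\qquad H(\emptyset\otimes\emptyset)=-2.
\end{equation}
The highest weight elements of $B_0\otimes B_0$ are $b\otimes\el1$ with $b=\el1,\el2,\el5,\el8,\el{14}$, and $H$ takes the values $0,-1,-2,-2,-2$ on them. All these values can be read from the following actions of $e_0$:
\begin{gather*}
\el1\otimes\el1\mapsto\emptyset\otimes\el1\mapsto\el{14}\otimes\el1\mapsto\el{14}\otimes\emptyset,\qquad
\emptyset\otimes\emptyset\mapsto\emptyset\otimes\el{14},\\
\el2\otimes\el1\mapsto\el{10}\otimes\el1,\qquad b\otimes\el1\mapsto b\otimes\emptyset\quad(b=\el5,\el8,\el{10}).
\end{gather*}

We encode $b\in B_0$ by a \emph{word} $t(b)=t_1t_2t_3t_4t_5$, written without its final zeros. Let $n(b)$ be the number of nonzero entries of $t(b)$. Let $m(b)$ be the length of the longest common prefix of $t(b)$ and $13231$.
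\[
\begin{array}{c|ccccccc}
b&\el1&\el2&\el3&\el4&\el5&\el6&\el7\\\hline
t(b)&-&1&11&12&121&13&1211\\
n,m&0,0&1,1&2,1&2,1&3,1&2,2&4,1\\\hline\hline
b&\el8&\el9&\el{10}&\el{11}&\el{12}&\el{13}&\el{14}\\\hline
t(b)&131&1311&132&1321&1322&1323&13231\\
n,m&3,2&4,2&3,3&4,3&4,3&4,4&5,5
\end{array}
\]
With $k_+=\max(k,0)$, these words are exactly the nonnegative integer solutions of
\begin{equation}\label{eq:words}
t_1\le1,\quad t_2\le3t_1,\quad t_3\le(t_2-1)_+,\quad t_4\le(2t_3-1)_+,\quad t_5\le(t_4-2)_+.
\end{equation}
Put $(a_1,\dots,a_5)=(2,1,2,1,2)$. The table gives $\wt(b)=\bar\Lambda_2-\sum_r t_r\alpha_{a_r}$ and
\begin{equation}\label{eq:eps}
\begin{split}
\eps_1(b)&=\max(0,\ t_4-3t_5,\ t_2-3t_3+2t_4-3t_5),\\
\eps_2(b)&=\max(t_5,\ t_3-t_4+2t_5,\ t_1-t_2+2t_3-t_4+2t_5).
\end{split}
\end{equation}

\begin{lem}\label{lem:H}
For $b,b'\in B_0$ and $d=n(b)-m(b')$ we have $-H(b\otimes b')=\chi(d>0)+\chi(d>2)$.
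\end{lem}

\begin{proof}
On the five highest weight elements $d=0,1,3,3,5$, so the formula holds there. It remains to see that its right side is invariant under $f_a$ for $a=1,2$. The table shows the following, with congruences taken modulo $2$.
\begin{itemize}
\item If $f_a$ changes $n(b)$, then $\eps_a(b)=0$, $n(b)\equiv a$, and $n$ rises by one.
\item If $f_a$ changes $m(b')$, then $\varphi_a(b')=1$, $m(b')\equiv a$, and $m$ rises by one.
\item If $\eps_a(b)=0$ and $b\ne\el1$, then $n(b)\equiv a$.
\item If $\varphi_a(b')=0$ and $b'\ne\el{14}$, then $m(b')\not\equiv a$.
\end{itemize}
Suppose that $f_a$ changes $d$. By the tensor product rule, $\varphi_a(b')=0$ if $f_a$ acts on $b$, and $\eps_a(b)=0$ if it acts on $b'$. So either $d$ moves between $2k-1$ and $2k$ for some $k$, or the fixed factor is $b'=\el{14}$ or $b=\el1$. In the last two cases $d\le0$ before and after.
\end{proof}

\section{Rigged Configurations and the Main Theorem}\label{sec:rc}

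\subsection{Rigged configurations}
A \emph{configuration} $\nu$ is a pair of partitions $\nu^{(1)},\nu^{(2)}$. A row $s$ of $\nu^{(a)}$ is a \emph{string} of \emph{color} $a$. If its length is $\ell(s)$, its \emph{position} is $|s|=\gamma_a\ell(s)$. Let $h(\nu)$ be the number of rows of $\nu^{(2)}$, and put
\[
(s|s')=\begin{cases}2\min(\ell(s),\ell(s'))&\text{if $s$ and $s'$ have the same color},\\
-\min(|s|,|s'|)&\text{otherwise}.\end{cases}
\]
Fix $L\ge0$. The \emph{weight} of $\nu$ is $\wt(\nu)=L\bar\Lambda_2-|\nu^{(1)}|\alpha_1-|\nu^{(2)}|\alpha_2$. The \emph{vacancy numbers} are
\[
p_i^{(a)}=L\,\chi(a=2)\min(i,1)-\sum_{s'\in\nu}(s|s')\qquad(i\ge0),
\]
where $s$ stands for a string of color $a$ and length $i$. Two properties are immediate. First, $p_i^{(a)}=\langle\alpha_a^\vee,\wt(\nu)\rangle$ for large $i$. Second, $p_i^{(a)}$ is concave in $i$ on every interval whose interior contains no part of $\nu^{(a)}$. In particular it is nondecreasing from the largest part onward.

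Attach to each string $s$ an integer $J(s)$, its \emph{rigging}. Its \emph{corigging} is $u(s)=p^{(a)}_{\ell(s)}-J(s)$, and $s$ is \emph{singular} if $u(s)=0$. Rows of equal length are unordered. The set $\RC(\lambda,L)$ of \emph{rigged configurations} consists of the pairs $(\nu,J)$ of weight $\lambda$ with all riggings and coriggings nonnegative. By concavity, all vacancy numbers are then nonnegative and $\lambda$ is dominant, so this is the usual definition.

With $Q(\nu)=\frac12\sum_{s,s'\in\nu}(s|s')$, the \emph{charge} is
\begin{equation}\label{eq:charge}
c(\nu,J)=Q(\nu)-Lh(\nu)+\sum_sJ(s)=-Q(\nu)-\sum_su(s).
\end{equation}

\subsection{The bijection to paths}
Section~\ref{sec:alg} defines a map $\delta$ which sends $X\in\RC(\lambda,L)$, for $L\ge1$, to a pair $(b,Y)$ with $b\in B$ and $Y\in\RC(\lambda-\wt(b),L-1)$. We set $\Phi(X)=b\otimes\Phi(Y)$. For $L=0$, the empty rigged configuration is sent to the empty path.

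\begin{thm}\label{th:main}
For every dominant $\lambda$ and every $L\ge0$, the map $\Phi$ is a well-defined bijection $\RC(\lambda,L)\to\mathcal P(\lambda,L)$, and $c(X)=D(\Phi(X))$ for all $X\in\RC(\lambda,L)$.
\end{thm}

\section{The Algorithm}\label{sec:alg}

We record coriggings instead of riggings. A \emph{state} is a configuration with an arbitrary integer corigging $u$ on each string. Once $L$ is chosen, a state has riggings and a weight. Its charge, given by the last expression in \eqref{eq:charge}, does not depend on $L$. Every state is also deemed to contain infinitely many \emph{empty strings} of each color, whose length, rigging and corigging are $0$. Let $\cX$ be the set of states with no negative corigging. The algorithm acts on $\cX$ and does not involve $L$.

\begin{ex}\label{ex}
Write a string as $(\ell;u)$. The state $X$ below is the rigged configuration of \cite[Example 4.1]{Hir21}, with $L=4$. The states $Z_r$ are the stages of $\delta$, and $t_r$ boxes are removed to reach $Z_r$.
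\[
\begin{array}{c|l|l|c}
&\text{color }1&\text{color }2&t_r\\\hline
X&(6;1)\ (2;0)&(2;0)\ (2;0)\ (1;1)\ (1;0)&\\
Z_0&(6;1)\ (2;0)&(2;-1)\ (2;-1)\ (1;0)\ (1;-1)&\\
Z_1&(6;-2)\ (2;-2)&(2;1)\ (2;1)\ (1;2)&1\\
Z_2&(6;2)&(2;-1)\ (2;-1)\ (1;0)&2\\
Z_3&(6;-1)&(2;1)\ (1;0)\ (1;0)&1\\
Z_4&(5;0)&(2;0)\ (1;0)\ (1;0)&1
\end{array}
\]
The word is $1211=t(\el7)$. The next three steps give $1322$, $1$ and the empty word. So $\Phi(X)=\el7\otimes\el{12}\otimes\el2\otimes\el1$, and both statistics equal $-8$.
\end{ex}

The $k$th box of a string of color $a$ is regarded as the interval $[\gamma_a(k-1),\gamma_ak]$. Given some boxes of color $a$, let $N(x)$ be the total length of their parts lying in $[0,x]$. Whenever we add or remove boxes, the riggings of all other strings are kept fixed. By the formula for $p_i^{(a)}$, adding the boxes changes the corigging of any other string, at position $x$, by
\begin{equation}\label{eq:change}
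-2N(x)/\gamma_a\ \text{ in color $a$},\qquad +N(x)\ \text{ in the other color}.
\end{equation}
Removing them has the opposite effect.

Let $-\eps_a^*(Z)\le0$ be the least corigging of color $a$ in a state $Z$, empty strings included. Among the strings of color $a$ with this corigging:
\begin{itemize}
\item $f_a^*$ takes a longest one and changes it from $(\ell;u)$ to $(\ell+1;u-1)$;
\item $e_a^*$ takes a shortest one and changes it from $(\ell;u)$ to $(\ell-1;u+1)$.
\end{itemize}
The operator $e_a^*$ is applied only when $\eps_a^*(Z)>0$. It is \emph{blocked}, and undefined, if $\ell=1$ and $u<-1$.

\subsection{The algorithm $\delta$}
Call $X\in\cX$ \emph{exceptional} if it contains one string $(3;0)$ of color $1$ and two strings $(1;0)$ of color $2$. We define $\delta(X)=(b,Y)$ as follows.
\begin{enumerate}
\item If $X$ is exceptional, let $b=\emptyset$. Obtain $Y$ by deleting these three strings and keeping all other coriggings.
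\item Otherwise obtain $Z_0$ by subtracting one from the corigging of every nonempty string of color $2$. For $r=1,\dots,5$ put
\[
t_r=\eps_{a_r}^*(Z_{r-1}),\qquad Z_r=(e_{a_r}^*)^{t_r}Z_{r-1}.
\]
Let $b$ be the element of $B_0$ with word $t_1\cdots t_5$, and let $Y=Z_5$.
\end{enumerate}
The passage between $Z_{r-1}$ and $Z_r$ is \emph{round $r$}. Note that the riggings of $Z_0$ for $L-1$ are the riggings of $X$ for $L$.

\subsection{The inverse algorithm $\tilde\delta$}
Let $b\in B$ and $Y\in\cX$. If $b=\emptyset$, adjoin the three strings above to $Y$. Otherwise let $t(b)=t_1\cdots t_5$, and put
\[
Z_5=Y,\qquad Z_{r-1}=(f_{a_r}^*)^{t_r}Z_r\quad(r=5,\dots,1).
\]
Then add one to the corigging of every nonempty string of color $2$ in $Z_0$. The result is $\tilde\delta(b,Y)$.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Write $\delta(X)=(b,Y)$. We shall verify five statements.
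\begin{itemize}
\item[(I)] The algorithm defines a map $\delta:\cX\to B\times\cX$.
\item[(II)] This map is a bijection with inverse $\tilde\delta$.
\item[(III)] Let $L\ge1$ and $\mu=\lambda-\wt(b)$. Then $X\in\RC(\lambda,L)$ if and only if $Y\in\RC(\mu,L-1)$ and $\eps_a(b)\le\mu_a$ for $a=1,2$.
\item[(IV)] $c(X)-c(Y)=-h(X)+\chi(b=\emptyset)$.
\item[(V)] If $b'$ is the letter that $\delta$ assigns to $Y$, then
\[
H(b\otimes b')=h(Y)-h(X)+\chi(b=\emptyset)-\chi(b'=\emptyset).
\]
\end{itemize}

\begin{lem}\label{lem:red}
Statements \textup{(I)--(V)} imply Theorem~\ref{th:main}.
\end{lem}

\begin{proof}
For $L=0$ we have $\lambda_1+2\lambda_2=-|\nu^{(2)}|$ and $\lambda_1=3|\nu^{(2)}|-2|\nu^{(1)}|$. So the only rigged configuration is the empty one. Then (I)--(III) and \eqref{eq:path} show by induction on $L$ that $\Phi$ is a well-defined bijection.

Put $X_0=X$ and $\delta(X_{j-1})=(b_j,X_j)$. The state $X_L$ is empty, so $b_{L+1}=\el1$. By (V) and (IV),
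\[
\sum_{j=i}^LH(b_j\otimes b_{j+1})=-h(X_{i-1})+\chi(b_i=\emptyset)=c(X_{i-1})-c(X_i).
\]
Summing over $i=1,\dots,L$ gives $D(\Phi(X))=c(X)$.
\end{proof}

We need one lemma on a single box and one on a single round.

\begin{lem}\label{lem:step}
Let $Z$ be a state and $\eps=\eps_a^*(Z)$.
\begin{enumerate}
\item $\eps_a^*(f_a^*Z)=\eps+1$ and $e_a^*f_a^*Z=Z$. If $e_a^*Z$ is defined, then $f_a^*e_a^*Z=Z$.
\item $c(f_a^*Z)=c(Z)$.
\item Fix $L\ge0$. The riggings of $f_a^*Z$ are all nonnegative if and only if those of $Z$ are and $\langle\alpha_a^\vee,\wt(Z)\rangle+\eps>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ be the selected string and $\ell$ its length.

(1) Under $f_a^*$, the other strings of color $a$ and length at most $\ell$ keep $u\ge-\eps$. The longer ones pass from $u\ge1-\eps$ to $u\ge-1-\eps$. So $s$ becomes a shortest string of least corigging. Under $e_a^*$, the strings shorter than $\ell$ keep $u\ge1-\eps$, and the others pass to $u\ge2-\eps$. So $s$ becomes a longest string of least corigging.

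(2) The term $\frac12(s|s)$ of $Q$ rises by one and $u(s)$ drops by one. For $s'\ne s$, the change in $(s|s')$ cancels the change in $u(s')$. Now use \eqref{eq:charge}.

(3) Put $w_i=p_i^{(a)}+\eps$, computed in $Z$, so that $w_\infty=\langle\alpha_a^\vee,\wt(Z)\rangle+\eps$. Only the rigging of $s$ changes, from $w_\ell$ to $w_{\ell+1}-1$. A string of color $a$ and length $i$ in $Z$ has rigging at most $w_i$, and less than $w_i$ if $i>\ell$.

Suppose that $Z$ has nonnegative riggings and $w_\infty>0$. Let $i$ be the least part of $\nu^{(a)}$ exceeding $\ell$, or a large integer if there is none. Then $w_\ell\ge0$ and $w_i>0$, so concavity gives $w_{\ell+1}>0$.

Conversely, suppose that $f_a^*Z$ has nonnegative riggings. Its vacancy numbers are $w_i'-\eps$, where $w_i'=w_i-2\chi(i>\ell)$. If it has a string of color $a$ and length $i$, then $w_i'\ge0$ for $i\le\ell$ and $w_i'\ge-1$ for $i>\ell$. Take the largest such $i\le\ell$, possibly $0$. Concavity on $[i,\ell+1]$ gives $w_\ell=w_\ell'>-1$. Monotonicity beyond the largest part gives $w_\infty'\ge-1$, that is, $w_\infty>0$.
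\end{proof}

A \emph{ramp} is a function $g:\mathbb Z_{\ge0}\to\mathbb Z$ with $0\le g(x+1)-g(x)\le1$. The function $N$ of a box $[q,q+3]$ of color $2$ is the ramp $\rho_q(x)=\min(3,(x-q)_+)$. Every ramp with $0\le g\le3$ satisfies
\begin{equation}\label{eq:ramp}
\rho_q+g(q+3)-3\ \le\ g\ \le\ \rho_q+g(q).
\end{equation}
From now on $x$ denotes the position of the string under discussion. A string \emph{moves} if it gains or loses a box.

\begin{lem}\label{lem:round}
Let $\eps_a^*(Z)=0$ and $Z'=(f_a^*)^tZ$; equivalently, $t=\eps_a^*(Z')$ and $Z=(e_a^*)^tZ'$. The boxes are added from left to right without overlap, so their function $N$ is a ramp. The strings of color $a$ have the following properties.
\begin{enumerate}
\item[(R1)] They satisfy $u\ge N(x)/\gamma_a$ in $Z$ and $u\ge-N(x)/\gamma_a$ in $Z'$, with equality for those that move.
\item[(R2)] Let $a=1$ and let $g$ be a ramp. If they all satisfy $u\ge g(x)$ in $Z$, then $N\ge\min(t,g)$.
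\item[(R3)] Let $a=1$ and let $g\ge0$ be a ramp. If they all satisfy $u\ge-g(x)$ in $Z'$, then $N\le g$. If moreover $g(0)=0$, then $e_1^*$ is never blocked, starting from any state with this bound.
\item[(R4)] Let $a=2$ and $t=2$, with boxes $[q,q+3]$ and $[q',q'+3]$, where $q<q'$. One of two alternatives holds.
\begin{itemize}
\item The round is \emph{split}: $Z'$ has a string with $u=-1$ at $q+3$, and $Z$ has a string with $u=1$ at $q'$.
\item The round is \emph{unsplit}: $q'=q+3$, and all strings at $q'$ have $u\ge0$ in $Z'$ and $u\ge2$ in $Z$.
\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
After step $k$, the string that has just grown has the least corigging $-k$. The next step takes a longest string with this corigging. This gives the order of the boxes, and shows that each moving string receives consecutive boxes.

(R1) Put $k=N(x)/\gamma_a$. A string of $Z$ at $x$ does not move in the first $k$ steps and loses $2k$ in them. A string of $Z'$ at $x$ is unaffected by the later steps. Both have corigging at least $-k$ after step $k$. Equality holds if the string is about to grow or has just grown.

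(R2) Suppose that $N(x)=k<t$. Box $k+1$ is $[x',x'+1]$ with $x'\ge x$. The string receiving it began at some $x_0\le x'$, and $N(x_0)\ge g(x_0)$ by (R1). Hence $k=N(x_0)+x'-x_0\ge g(x')\ge g(x)$.

(R3) The operator $e_1^*$ preserves the bound $u\ge-g(x)$, because $1-g(x)\ge-g(x-1)$ and no other corigging of color $1$ drops. The $k$th box from the left, say $[x-1,x]$, is removed from a string with $u=-k$. So $N(x)=k\le g(x)$ at the right end of each box, and therefore $N\le g$ everywhere. If $g(0)=0$, the bound gives $u\ge-1$ at length one.

(R4) Consider the strings with $u=-1$ in $f_2^*Z$. The shortest is at $q+3$ and the longest is at $q'$. If there are at least two, then $f_2^*$ leaves one at $q+3$ and $e_2^*$ leaves one at $q'$, so the round is split. If there is only one, it moves in both directions and all other strings at $q'$ have $u\ge0$ in $f_2^*Z$, so the round is unsplit.
\end{proof}

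A \emph{chain} of length $k\le5$ in $X\in\cX$ is a sequence $s_1,\dots,s_k$ of nonempty singular strings of colors $a_1,\dots,a_k$ such that
\[
|s_1|\le\dots\le|s_k|,\qquad s_r\ne s_{r-2}\ \text{ for odd }r.
\]
Thus $s_4=s_2$ and $s_5=s_1$ are allowed. Let $m(X)$ be the greatest length of a chain. It equals $5$ if $X$ is exceptional.

A longest chain can be built greedily from the left, by taking each term as short as possible. Indeed, by induction the greedy terms are no longer than those of any other chain $(s_r)$. If $s_r$ is unavailable because it is the greedy term of index $r-2$, then $s_{r-2}$ has the same position and is available. In the same way, a chain of given length can be sought greedily from the right.

In what follows, $N_r$ is the ramp of round $r$ and $u_r$ is the corigging in $Z_r$. The boxes of round $3$, when present, are $[q,q+3]$ and $[q',q'+3]$ with $q<q'$. We use \eqref{eq:change} and (R1) without comment.

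\begin{proof}[Proof of \textup{(I)}]
We run the five rounds on an arbitrary $X\in\cX$. We show that they are blocked exactly when $X$ is exceptional, and that otherwise \eqref{eq:words} holds and $Z_5\in\cX$. Let $v$ denote coriggings in $X$. Let $s_1,s_2,\dots$ be the greedy chain from the left, with positions $x_1,x_2,\dots$.

If $s_1$ does not exist, all $t_r$ vanish. Otherwise $t_1=1$, the box is taken from $s_1$, and $N_1=\rho_{x_1-3}$. In color $1$ we have $u_1=v-N_1$. By (R3), round $2$ is not blocked and $N_2\le N_1$. Moreover $t_2=3$ if and only if $s_2$ exists, and then $N_2(x)=3$ exactly for $x\ge x_2$. In color $2$,
\begin{equation}\label{eq:u2}
u_2\ge0\quad(x<x_1),\qquad u_2=v+1-N_2(x)\quad(x\ge x_1).
\end{equation}
Hence $t_3\le(t_2-1)_+$, and $u_2=-1$ forces $N_2(x)\ge2$. Also $t_3=2$ if and only if $s_3$ exists, and then $x_3=q'+3$. Round $3$ is blocked exactly when $x_3=3$, that is, when $X$ is exceptional. Assume that it is not.

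\emph{Case $t_3=0$.} Then $Z_2\in\cX$ and $t_4=t_5=0$.

\emph{Case $t_3=1$.} Since $N_2(q+3)\ge2$, \eqref{eq:ramp} gives $u_3\ge N_2-\rho_q\ge-\min(1,\rho_q)$ in color $1$. By (R3), round $4$ is not blocked and $N_4\le\min(1,\rho_q)$. So $t_4\le1$, and $u_4\ge\rho_q/3-N_4\ge0$ in color $2$. Thus $Z_4\in\cX$ and $t_5=0$.

\emph{Case $t_3=2$.} Since $N_2(q'+3)=3$, we have $N_2\ge\rho_{q'}$. So in color $1$,
\begin{equation}\label{eq:u3}
u_3\ge N_2-\rho_q-\rho_{q'}\ge-\rho_q.
\end{equation}
By (R3), round $4$ is not blocked and $N_4\le\rho_q$. If round $3$ is split, then $N_2(q+3)\ge2$. In that case $u_3\ge-1-\rho_{q'}$ in color $1$, and $N_4(q')\le1$.

Now consider color $2$ in $Z_4$. For $x\le q$ we have $N_4(x)=0$, so $u_4\ge0$. For $q<x\le q'$ in the split case, $u_4\ge1-1=0$. The remaining strings satisfy
\begin{equation}\label{eq:u4}
u_4\ge2-N_4(x)\quad(x=q',\text{ unsplit}),\qquad u_4=v+2-N_4(x)\quad(x\ge x_3).
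\end{equation}
So $u_4\ge-1$, with equality only where $N_4(x)=3$. Hence $t_5\le(t_4-2)_+$, and $N_5\le N_4$ by \eqref{eq:ramp}. Finally $u_5\ge N_4-N_5\ge0$ in color $1$, so $Z_5\in\cX$.
\end{proof}

\begin{proof}[Proof of \textup{(II)}]
The exceptional states plainly correspond to $\{\emptyset\}\times\cX$. On the other states, $\tilde\delta\delta$ is the identity by Lemma~\ref{lem:step}(1). Now let $b\in B_0$ and $Y\in\cX$, and run $\tilde\delta$. It suffices to show that $\eps_{a_r}^*(Z_r)=0$ for all $r$ and that $\eps_1^*(Z_0)=0$. For then $\eps_2^*(Z_0)=t_1\le1$, so $X=\tilde\delta(b,Y)$ lies in $\cX$. The five rounds applied to $X$ retrace our steps and are not blocked. So $X$ is not exceptional, and $\delta(X)=(b,Y)$.

In color $1$ we have $u_4\ge N_5\ge0$. If $t_5=1$, then $t_4=3$, and (R2) gives $N_4\ge N_5$. In either case, in color $2$,
\begin{equation}\label{eq:a}
u_3\ge N_4-N_5/3\ge\min(N_4,2).
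\end{equation}
If $t_3>0$, the first box of round $3$ is added to a string with $u_3=0$. So $N_4(q)=0$, and $N_4\le\rho_q$ by \eqref{eq:ramp}. If $t_3=0$, then $N_4=0$. Thus in color $1$,
\begin{equation}\label{eq:b}
u_2\ge N_3-N_4\ge0.
\end{equation}

We claim that a string of color $2$ with $u_2<0$ has $N_2(x)\ge1-u_2$.

\emph{Case $t_3=1$.} Here $t_4\le1$ and $t_2\ge2$. So $N_3-N_4\ge\rho_q-1$, and (R2) gives $N_2(q+3)\ge2$.

\emph{Case $t_3=2$.} Here $t_2=3$ and $N_3-N_4\ge\rho_{q'}$. So (R2) gives $N_2(q'+3)=3$, which settles $x>q'$. A string with $u_2<0$ at $x\le q'$ has $u_2=-1$ and $x\ge q+3$, and it occurs only if round $3$ is split. In that case $N_4(q')\le1$ by (R4) and \eqref{eq:a}, so $N_4\le1+\rho_{q'}$. Again $N_3-N_4\ge\rho_q-1$, and $N_2(q+3)\ge2$.

This proves the claim. Therefore, in color $2$,
\begin{equation}\label{eq:c}
u_1=u_2+N_2\ge\min(N_2,1).
\end{equation}
If $t_1=1$, the box of round $1$ is therefore added at a position where $N_2=0$. So $N_2\le N_1$, which is also true if $t_1=0$. Hence $u_0\ge N_1-N_2\ge0$ in color $1$.
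\end{proof}

\begin{proof}[Proof of \textup{(III)} and \textup{(IV)}]
First let $b=\emptyset$. For a nonempty string $s$, the sum of $(s|s')$ over the three deleted strings $s'$ is $0$ in color $1$ and $1$ in color $2$. So deleting them and lowering $L$ by one preserves every vacancy number. The other riggings are therefore unchanged, and the riggings of the deleted strings are vacancy numbers of $Y$. This gives (III). Also $Q(X)=Q(Y)+h(Y)+1$ and $h(X)=h(Y)+2$, which gives (IV).

Now let $b\in B_0$. By \eqref{eq:charge} and Lemma~\ref{lem:step}(2), $c(X)+h(X)=c(Z_0)=c(Y)$. This is (IV).

For (III), compute the riggings and weights of all the $Z_r$ with $L-1$ in place of $L$. If $X$ has weight $\lambda$, then $\wt(Z_r)=\mu-\sum_{r'>r}t_{r'}\alpha_{a_{r'}}$. The quantity in Lemma~\ref{lem:step}(3) equals $\langle\alpha_{a_r}^\vee,\wt(Z_r)\rangle$ at $Z_r$, and drops by one with each added box. So $Z_0$ has nonnegative riggings if and only if $Y$ does and
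\[
t_r\le\Big\langle\alpha_{a_r}^\vee,\ \mu-\sum_{r'>r}t_{r'}\alpha_{a_{r'}}\Big\rangle\qquad(1\le r\le5).
\]
(For $r>n(b)$ this says $\mu_{a_r}\ge0$, which holds for every rigged configuration $Y$.) By \eqref{eq:eps}, these inequalities say that $\eps_a(b)\le\mu_a$ for $a=1,2$.
\end{proof}

Statement (V) rests on two lemmas, which measure chains from the left and from the right.

\begin{lem}\label{lem:left}
If $\delta(X)=(b,Y)$ with $b\in B_0$, then $m(b)=m(X)$.
\end{lem}

\begin{proof}
Keep the notation of the proof of (I). There we saw that $m(b)\ge r$ if and only if $s_r$ exists, for $r\le3$. So assume that $t_3=2$.

We first locate the strings of color $1$ with $u_3=-3$. Those at $x\ge x_3$ have not moved, and $u_3=v-3$ for them. There are none at $x<q'$, because there $u_3\ge-1$ in the split case and $\rho_q(x)<3$ in the unsplit case. One at $x\in[q',x_3)$ forces $N_2(x)\le3-(x_3-x)$, by \eqref{eq:u3}. The boxes of round $2$ then fill $[x,x_3]$, so $x_2=x_3$.

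Conversely, suppose that $x_2=x_3$. Then we may take $s_4=s_2$. This string ends round $2$ at $x_3-d$, where $1\le d\le3$, with $u_2=3-d$. So it has $u_3=(3-d)-(6-d)=-3$.

It follows that $t_4=3$ if and only if $s_4$ exists. Assume that it does. Then for $x\ge x_3$ we have $N_4(x)=3$ exactly when $x\ge x_4$. By \eqref{eq:u4}, the strings of color $2$ at $x\ge x_3$ with $u_4=-1$ are the singular strings of $X$ at $x\ge x_4$ other than $s_1$ and $s_3$. The string $s_1$ can serve as $s_5$ exactly when $x_1=x_3$. So it remains to show that a string of color $2$ with $u_4=-1$ and $x<x_3$ exists if and only if $x_1=x_3$.

By \eqref{eq:u4}, such a string lies at $q'$, with $u_3=2$ and $N_4(q')=3$. Some string of color $1$ at $x\le q'$ then has $u_3=-3$, so $N_2(q')=0$ by the above. Our string did not move in round $3$, since $u_3\ne1$, and so it has $u_2=0$. Now \eqref{eq:u2} gives $q'<x_1$, that is, $x_1=x_3$.

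Conversely, let $x_1=x_3$. Since $N_2\le N_1$, round $2$ fills $[q',x_3]$. It leaves a string of color $1$ at $q'$ with $u_2=0$ and $u_3=-3$, so $N_4(q')=3$. The string $s_1$ lies at $q'$ after round $1$, and has $(u_1,u_2,u_3,u_4)=(0,0,2,-1)$.
\end{proof}

\begin{lem}\label{lem:right}
If $X=\tilde\delta(b,Y)$ with $b\in B_0$, and $d=n(b)-m(Y)$, then
\[
h(X)-h(Y)=\chi(d>0)+\chi(d>2).
\]
\end{lem}

\begin{proof}
Keep the notation of the proof of (II). We may assume that $n=n(b)\ge1$. Choose singular strings $\sigma_n,\dots,\sigma_1$ of $Y$ greedily from the right, now allowing empty strings. That is, $\sigma_r$ is a longest singular string of color $a_r$ with $|\sigma_r|\le|\sigma_{r+1}|$, and with $\sigma_r\ne\sigma_{r+2}$ if $r$ is odd. For odd $r$, the string $\sigma_r$ is empty exactly when $Y$ has no chain of length $n-r+1$. So we must show that the number of new strings of color $2$ is
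\begin{equation}\label{eq:count}
\chi(\sigma_1\text{ is empty})+\chi(n\ge3\text{ and }\sigma_3\text{ is empty}).
\end{equation}

Say that a round \emph{starts} at the left end of its first box. Round $r$ starts at the position of a longest string of color $a_r$ with $u_r=0$. It creates one string if it starts at $0$, and none otherwise.

Round $n$ starts at $|\sigma_n|$. Suppose that rounds $n,\dots,r+1$ start at $|\sigma_n|,\dots,|\sigma_{r+1}|$. At positions $x\le|\sigma_{r+1}|$, the state $Z_r$ then agrees with $Y$, except that $\sigma_{r+1},\dots,\sigma_n$ have left. At positions $x>|\sigma_{r+1}|$, the strings of color $a_r$ have $u_r>0$ when $r=4,3,1$. This follows from $u_4\ge N_5$, \eqref{eq:a} and \eqref{eq:c} respectively. For $r=2$ use \eqref{eq:b}, where $q=|\sigma_3|$. The estimates in (II) give $N_3>N_4$ for $x>q+3$. (In the unsplit case $N_3>3$ there, and otherwise $N_3-N_4\ge\rho_q-1$.) For $q<x\le q+3$ we have $N_3(x)=x-q$, which exceeds $N_4(x)$ unless round $4$ starts at $q$.

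Hence rounds $n,\dots,3$ always start at $|\sigma_n|,\dots,|\sigma_3|$. Rounds $2$ and $1$ start at $|\sigma_2|$ and $|\sigma_1|$ unless $n\ge4$ and $|\sigma_4|=q$. Outside this case $\sigma_5$, if present, is nonempty, and \eqref{eq:count} follows.

Suppose now that $|\sigma_4|=q$, so that $|\sigma_2|=q$. The string $\sigma_4$ ends round $4$ at $q+j$, where $1\le j\le3$, with $u_3=-j$ and $u_2=0$. So round $2$ starts in $(q,q+3]$. By \eqref{eq:c}, round $1$ starts at a position at most $q+3$. We claim that it starts at $q+3$ if and only if $n=5$ and $|\sigma_5|=q$.

Suppose that a string of color $2$ at $q+3$ has $u_1=0$. Then $N_2(q+3)=0$ by \eqref{eq:c}, so the string has $u_2=0$. Round $2$ starts at $q+3$, so $N_4(q+3)=3$ by \eqref{eq:b}. The string did not move in round $3$, since $u_2\ne-1$. So it has $u_3=2$ and $u_4=-1$, which means that round $5$ starts at $q$.

Conversely, let $|\sigma_5|=q$. Since $N_4\ge N_5$, round $4$ fills $[q,q+3]$. It leaves a string of color $1$ at $q+3$ with $u_3=-3$ and $u_2=0$, so $N_2(q+3)=0$. The string $\sigma_5$ lies at $q+3$ after round $5$, and has $(u_4,u_3,u_2,u_1)=(-1,2,0,0)$. This proves the claim.

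If $n=4$ or $|\sigma_5|>q$, round $1$ therefore starts at $|\sigma_1|$, and \eqref{eq:count} follows as before. If $|\sigma_5|=q$, then $|\sigma_1|=|\sigma_3|=q$ and round $1$ creates no string. Rounds $5$ and $3$ each create one if $q=0$, and none if $q>0$. Again \eqref{eq:count} holds.
\end{proof}

\begin{proof}[Proof of \textup{(V)}]
If $b=\emptyset$, then $h(X)-h(Y)=2$. If $b\in B_0$ and $b'=\emptyset$, then $m(Y)=5$, so $h(X)=h(Y)$ by Lemma~\ref{lem:right}. In both cases (V) is \eqref{eq:Hempty}. If $b,b'\in B_0$, then $m(Y)=m(b')$ by Lemma~\ref{lem:left}. Lemmas~\ref{lem:right} and~\ref{lem:H} now give $h(X)-h(Y)=-H(b\otimes b')$.
\end{proof}

By Lemma~\ref{lem:red}, this completes the proof of Theorem~\ref{th:main}.

\begin{thebibliography}{99}

\bibitem{BFKL06}
G. Benkart, I. Frenkel, S.-J. Kang, and H. Lee,
Level 1 perfect crystals and path realizations of basic representations at $q=0$,
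Int. Math. Res. Not. \textbf{2006}, Art. ID 10312 (2006).

\bibitem{Han26}
S. Han,
Closed energy formulas on tensor squares of perfect crystals of types $D_4^{(3)}$ and $G_2^{(1)}$,
arXiv:2611.02789 (2026).

\bibitem{HKO99}
G. Hatayama, A. Kuniba, M. Okado, T. Takagi, and Y. Yamada,
Remarks on fermionic formula,
Contemp. Math. \textbf{248}, 243--291 (1999).

\bibitem{Hir21}
T. Hiroshima,
An explicit algorithm of rigged configuration bijection for the adjoint crystal of type $G_2^{(1)}$,
arXiv:2104.10331 (2021).

\bibitem{KKR86}
S. Kerov, A. Kirillov, and N. Reshetikhin,
Combinatorics, the Bethe ansatz and representations of the symmetric group,
J. Sov. Math. \textbf{41}, 916--924 (1988).

\bibitem{LNSSS}
C. Lenart, S. Naito, D. Sagaki, A. Schilling, and M. Shimozono,
Explicit description of the degree function in terms of quantum Lakshmibai--Seshadri paths,
arXiv:1504.04707 (2015).

\bibitem{NZ97}
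T. Nakashima and A. Zelevinsky,
Polyhedral realizations of crystal bases for quantized Kac--Moody algebras,
Adv. Math. \textbf{131}, 253--278 (1997).

\bibitem{OSS03}
M. Okado, A. Schilling, and M. Shimozono,
A crystal to rigged configuration bijection for nonexceptional affine algebras,
in ``Algebraic combinatorics and quantum groups,'' World Scientific, 85--124 (2003).

\bibitem{OSS18}
M. Okado, A. Schilling, and T. Scrimshaw,
Rigged configuration bijection and proof of the $X=M$ conjecture for nonexceptional affine types,
J. Algebra \textbf{516}, 1--37 (2018).

\bibitem{SS18}
B. Salisbury and T. Scrimshaw,
Rigged configurations and the $*$-involution,
Lett. Math. Phys. \textbf{108} (2018); arXiv:1601.06137.

\bibitem{Sch06}
A. Schilling,
Crystal structure on rigged configurations,
Int. Math. Res. Not. \textbf{2006}, Art. ID 97376 (2006).

\bibitem{Scr20}
T. Scrimshaw,
Uniform description of the rigged configuration bijection,
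Selecta Math. (N.S.) \textbf{26}, 42 (2020).

\end{thebibliography}
\end{document}
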